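\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Dd}{\mathcal{D}^{\mathrm{dyn}}}
\newcommand{\Ds}{\mathcal{D}^{\mathrm{stat}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oP}{o_{\scriptscriptstyle\PP}(1)}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\e}{\mathrm{e}}
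\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Static and dynamic mixing on rewired random graphs:\\
backtracking, arbitrary degrees and worst-case starting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avena, G\"ulda\c{s}, van der Hofstad, den Hollander and Nagy showed that the distance to equilibrium of a non-backtracking random walk on a rewired configuration model factorises. It is the static distance times the probability that no rewired edge has been crossed. Their theorem covers logarithmic times, sparse graphs and typical starting points. We remove the upper bounds on the degrees, weaken the hypotheses on the dynamics, and treat longer times and worst-case starting points. We then solve the corresponding problem for the simple random walk. Here the formula is false as it stands, and the correct factor involves the speed of the walk on the local limit of the graph. If every edge is rewired with probability $\alpha\to0$ per step, then the factor is $\exp(-\frac12(1-2/\bar d)\alpha t^2)$, where $\bar d$ is the average degree. This holds at all times, including those in the cut-off window, and for every degree sequence with minimum degree at least three.

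\medskip\noindent
\emph{Key words.} Configuration model, rewiring, simple random walk, mixing profile, cut-off.\\
\emph{MSC2020.} 05C81, 60J10, 60K37.
\end{abstract}

\section{Introduction}

\paragraph{Target.}
Let a random walk move on a configuration model with $n$ vertices whose edges are rewired at random. For the \emph{non-backtracking} walk, the main theorem of Avena, G\"ulda\c{s}, van der Hofstad, den Hollander and Nagy \cite{Link} states that
\begin{equation}\label{link}
\Dd_{x,\xi}(t)=\PP_{x,\xi}(\tau>t)\,\Ds_{x,\xi}(t)+\oP .
\end{equation}
Here $\Dd$ and $\Ds$ are the distances to equilibrium with and without rewiring, and $\tau$ is the first time a rewired edge is crossed. That theorem requires $t=O(\log n)$, a typical starting point $x$, bounded average degree, maximal degree $o(n/(\log n)^2)$, and uniform conditions on the dynamics. Worst-case mixing and the walk \emph{with} backtracking were posed as open problems in \cite[Section 1.4]{Tri}.

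We extend \eqref{link} and find its counterpart for the simple random walk. For instance, suppose that all degrees are at least $3$, with average $\bar d$, and that each edge is rewired with probability $\alpha\to0$ per step. Then, for every sequence $t=t_n$,
\begin{equation}\label{headline}
\Dd_{x,\xi}(t)=\e^{-\sv\alpha t^2/2}\,\Ds_{x,\xi}(t)+\oP,
\qquad
\sv=\begin{cases}1&\text{(non-backtracking walk)},\\ 1-2/\bar d&\text{(simple walk)}.\end{cases}
\end{equation}
For the non-backtracking walk the error is uniform in $x$ and $t$. For the simple walk the same is true under a mild extra condition, which cannot be omitted.

\paragraph{Innovative aspects.}
A simple random walk can return through a rewired edge, so it is not mixed at time $\tau$. We cut time into blocks that typically contain at most one rewired edge, and show that such an edge either sends the walk to equilibrium or has no visible effect. The second alternative rests on the fact that a bounded martingale has small increments at most times. The proof uses no information about the static mixing profile, which is why it also works inside the cut-off window.

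\subsection{Model and notation}

The graph has $n$ vertices and a set $H$ of $N$ half-edges, with $N$ even. The half-edge $h$ is attached to the vertex $v(h)$, whose degree is $d(h)$. The maximal degree is $\dmax$. A \emph{configuration} $\xi$ is an involution of $H$ without fixed points, and its edges are the pairs $\{h,\xi(h)\}$. We write $U$ for the uniform law on $H$, and $\mu$ for the uniform law on pairs $(x,\xi)$. The symbol $\oP$ denotes a function of $(x,\xi)$ that tends to zero in $\mu$-probability as $n\to\infty$, and whp means with $\mu$-probability tending to one.

Under $\PP_{x,\xi}$ we start from $X_0=x$ and $C_0=\xi$. In step $s$ the configuration is first updated to $C_s$. The walk then \emph{leaves from} $X_{s-1}$, \emph{arrives at} $Z_s=C_s(X_{s-1})$, and picks $X_s$ with law $K(Z_s,\cdot)$. For the \emph{simple} walk, $K(z,\cdot)$ is uniform on the half-edges of $v(z)$. For the \emph{non-backtracking} walk, it is uniform on those other than $z$. The static walk has the doubly stochastic kernel $P(y,z)=K(\xi(y),z)$. Put
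\[
\Dd_{x,\xi}(t)=\|\PP_{x,\xi}(X_t\in\cdot)-U\|_\TV,\qquad
\Ds_{x,\xi}(t)=\|P^t(x,\cdot)-U\|_\TV,
\]
where $\|\cdot\|_\TV$ is half the $\ell^1$-norm. For the simple walk and $t\ge1$, these are also the distances between the law of the current vertex and the degree-biased law.

Step $s$ is \emph{regular} if $Z_s=\xi(X_{s-1})$, and \emph{irregular} otherwise. Let $\tau$ be the first irregular step. (In \cite{Link} a rewired half-edge that has regained its initial partner also counts. This is negligible under the hypotheses made there.)

\subsection{Mixing for general rewiring mechanisms}

The hypotheses (G1)--(G3) on the dynamics are stated in Section~\ref{ss:cond}. Informally, (G1) says that an edge met for the first time in step $s$ leads to a uniform half-edge with probability about $p_s$, and is intact otherwise. Condition (G2) adds a rate $q_s$ for recently crossed edges, and asks that both rates be $O(1/\theta)$ up to a time horizon $\theta=O(\log N)$. Condition (G3) is only an upper bound on the probability of an irregular arrival at a given half-edge.

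\begin{theorem}[Link for the non-backtracking walk]\label{thm:nb}
Consider the non-backtracking walk.
\begin{enumerate}
\item[\rm(a)] If all degrees are at least $2$, $t=o(\sqrt N)$ and {\rm(G1)} holds, then \eqref{link} holds.
\item[\rm(b)] If all degrees are at least $3$ and {\rm(G2)} holds uniformly, then
\[
\max_{x\in H}\,\max_{t\le\theta}\big|\Dd_{x,\xi}(t)-\PP_{x,\xi}(\tau>t)\Ds_{x,\xi}(t)\big|=\oP .
\]
\item[\rm(c)] Suppose that all degrees are at least $3$, $t=O(\log N)$ and {\rm(G3)} holds. Then \eqref{link} holds if $\Ds_{x,\xi}(t)=1-\oP$, and also if $\Ds_{x,\xi}(t-k_n)=\oP$ for some $k_n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Link for the simple walk]\label{thm:srw}
Consider the simple walk. Suppose that all degrees are at least $3$ and that {\rm(G2)} holds. Put $\sv=1-2n/N$ and
\[
a(t)=\exp\Big(-\sum_{s=1}^t\big[\sv\,p_s+\tfrac{1-\sv}{2}\,q_s\big]\Big).
\]
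Then
\begin{equation}\label{srw}
\max_{t\le\theta}\big\|\PP_{x,\xi}(X_t\in\cdot)-a(t)P^t(x,\cdot)-(1-a(t))U\big\|_\TV=\oP .
\end{equation}
In particular, $\Dd_{x,\xi}(t)=a(t)\Ds_{x,\xi}(t)+\oP$ uniformly in $t\le\theta$. If {\rm(G2)} holds uniformly and $\log(\dmax\log N)=o(\theta)$, then the maximum over $x\in H$ may be taken in \eqref{srw}.
\end{theorem}

\subsection{Application to specific rewiring mechanisms}

In \emph{local-to-global} rewiring, the edge about to be crossed is switched with a uniform edge with probability $\alpha=\alpha_n$. In \emph{global-to-global} rewiring, every edge is broken up with probability $\alpha$, and the loose half-edges are paired uniformly (see Section~\ref{ss:dyn}). With $\sv$ as in \eqref{headline}, put
\begin{equation}\label{adef}
\begin{aligned}
&\text{local-to-global:}&a_0(t)&=\e^{-(1+\sv)\alpha t/2},&\theta_0&=\min\{\alpha^{-1},\log N\},\\
&\text{global-to-global:}&a_0(t)&=\e^{-\sv\alpha t^2/2},&\theta_0&=\min\{\alpha^{-1/2},\log N\}.
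\end{aligned}
\end{equation}

\begin{theorem}[Mixing profiles at all times]\label{thm:ex}
Suppose that all degrees are at least $3$ and that $\alpha\to0$. Consider either walk and either mechanism.
\begin{enumerate}
\item[\rm(A)] For every sequence $t=t_n$, $\Dd_{x,\xi}(t)=a_0(t)\Ds_{x,\xi}(t)+\oP$.
\item[\rm(B)] Suppose that the walk is non-backtracking, or that $\log(\dmax\log N)=o(\theta_0)$. For global-to-global rewiring,
\[
\max_{x\in H}\,\sup_{t\ge0}\big|\Dd_{x,\xi}(t)-a_0(t)\Ds_{x,\xi}(t)\big|=\oP .
\]
For local-to-global rewiring the same holds with the supremum over $t\le A\theta_0$, for any fixed $A$.
\end{enumerate}
For the non-backtracking walk, $a_0(t)$ may be replaced by $\PP_{x,\xi}(\tau>t)$ throughout.
\end{theorem}

The static simple walk has cut-off for i.i.d.\ degrees that are at least $3$ and have exponential tails \cite{BLPS,BLP}. Whenever static cut-off is available, part (A) and the monotonicity of $\Ds$ give the following.

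\begin{corollary}[Trichotomy for the simple walk]
In the setting of Theorem~\ref{thm:ex}, suppose that $\Ds_{x,\xi}(\lfloor c\log n\rfloor)=\one_{\{c<c_*\}}+\oP$ for some $c_*\in(0,\infty)$ and all $c\ne c_*$. For global-to-global rewiring, with $c\neq c_*$ in {\rm(2)} and {\rm(3)}:
\begin{enumerate}
\item[\rm(1)] If $\alpha(\log n)^2\to\infty$, then $\Dd_{x,\xi}(\lfloor c/\sqrt\alpha\rfloor)=\e^{-\sv c^2/2}+\oP$.
\item[\rm(2)] If $\alpha(\log n)^2\to\varrho\in(0,\infty)$, then $\Dd_{x,\xi}(\lfloor c\log n\rfloor)=\e^{-\sv\varrho c^2/2}\one_{\{c<c_*\}}+\oP$.
\item[\rm(3)] If $\alpha(\log n)^2\to0$, then $\Dd_{x,\xi}(\lfloor c\log n\rfloor)=\one_{\{c<c_*\}}+\oP$.
\end{enumerate}
For local-to-global rewiring the same holds with $\alpha(\log n)^2$, $c/\sqrt\alpha$ and $\sv c^2$ replaced by $\alpha\log n$, $c/\alpha$ and $(1+\sv)c$.
\end{corollary}

Two natural strengthenings are false.

\begin{proposition}[Limits of the link]\label{prop:sharp}
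Consider the simple walk.
\begin{enumerate}
\item[\rm(i)] Formula \eqref{link} fails for local-to-global rewiring when all degrees equal a fixed $d\ge3$, $\alpha\to0$, $\alpha\log N\to\infty$ and $t=\lfloor1/\alpha\rfloor$.
\item[\rm(ii)] The conclusion of Theorem~\ref{thm:ex}{\rm(B)} fails for global-to-global rewiring when half of the vertices have degree $3$, half have degree $7$, $\alpha\to0$ and $\alpha^{-1/2}=o(\log\log N)$.
\end{enumerate}
\end{proposition}

\subsection{Discussion}

\noindent{\bf 1.} The constant $\sv$ is the speed of the walk on the Galton--Watson tree that approximates the graph \cite{LPP}. A rewired edge matters only if it stays on the loop-erased path of the walk, and this path grows at rate $\sv$.

\medskip\noindent{\bf 2.} Conditions (D1)--(D3) of \cite{Link}, read conditionally on the initial state, ask for an error $o(1/\log n)$ in each step, uniformly over a set of histories that has probability $1-o(1)$. Condition (G1) only asks that the sum of the errors tend to zero in probability. So Theorem~\ref{thm:nb}(a) contains the main theorem of \cite{Link}. Part (c) shows that, away from the cut-off window and for small rates, neither independence of the path nor uniformity of the landing point is needed. It covers local rewiring with any history-dependent rate at most $\alpha$, and with partners drawn uniformly from any fixed set of $\gg1+\alpha N$ half-edges.

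\medskip\noindent{\bf 3.} For bounded degrees, the condition in Theorem~\ref{thm:ex}(B) reads $\theta_0\gg\log\log N$. By Proposition~\ref{prop:sharp}(ii), this is the right scale.

\medskip\noindent{\bf 4.} Several questions are not settled here. For local-to-global rewiring we do not prove uniformity in $x$ beyond times of order $\theta_0$. For the simple walk we do not treat vertices of degree $2$, rates that do not tend to zero, or the near-to-global mechanism of \cite{Link}. The initial configuration is always typical, and the law of the walk is always averaged over the graph dynamics.

\subsection{Previous work}

Mixing of the non-backtracking walk under global rewiring was first studied in \cite{Fast}. The trichotomy was found in \cite{Tri} and put in the form \eqref{link} in \cite{Link}. The comparison with a walk that makes uniform jumps comes from \cite{Tri,Link}. Related trichotomies for regenerating digraphs and for PageRank are in \cite{CQ1,CQ2}. Simple walks on rewired regular graphs appear in \cite{Voter}, where meeting times are computed through a tree approximation. Static cut-off is the subject of \cite{LS,BHS,BLPS,BLP}.

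We borrow several tools. Passing from a bounded density to equilibrium by means of the spectral gap is as in \cite{BLPS}. The use of many independent walks to control all starting points is due to Bordenave, Caputo and Salez \cite{BCS}. The maximal inequality of \cite{Starr} was applied to mixing times in \cite{BHP}. Expansion of the configuration model is classical (see \cite[Section 5]{BKW}); we include a proof because we need it without any bound on $\dmax$.

\subsection{Outline}

Section~\ref{sec:model} defines the dynamics and records the static input. Sections~\ref{sec:nb} and \ref{sec:srw} prove Theorems~\ref{thm:nb} and \ref{thm:srw}. Section~\ref{sec:ex} proves Theorem~\ref{thm:ex} and Proposition~\ref{prop:sharp}. The two appendices contain estimates for the static graph.

\section{Random graph dynamics and random walk}\label{sec:model}

\subsection{Random graph dynamics}\label{ss:dyn}

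A graph dynamics is any rule for drawing $C_s$ given the past of the walk and of the graph. For $g\notin\{h,\xi(h)\}$, the \emph{switched} configuration $\xi^{h,g}$ is obtained from $\xi$ by replacing $\{h,\xi(h)\}$ and $\{g,\xi(g)\}$ with $\{h,g\}$ and $\{\xi(h),\xi(g)\}$.
\begin{itemize}
\item \textbf{Local-to-global.} Let $h=X_{s-1}$. With probability $\alpha$, draw $g$ uniformly from $H\setminus\{h,C_{s-1}(h)\}$ and put $C_s=C_{s-1}^{h,g}$. Otherwise put $C_s=C_{s-1}$.
\item \textbf{Global-to-global.} Select each edge of $C_{s-1}$ independently with probability $\alpha$, and pair the half-edges of the selected edges uniformly. This is the rule of \cite{Fast,Tri}, with independent selection.
\end{itemize}
In both cases the kernel that updates the configuration is symmetric for each position of the walk. Since $P$ is doubly stochastic for each configuration, $\mu$ is stationary for the Markov chain $(X_s,C_s)$.

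\subsection{Static random walk}

We denote the static walk by $(Y_s)$, and write $U(f)$ for the mean of $f$ under $U$.

\begin{lemma}[Expansion]\label{lem:gap}
There is an absolute constant $\lambda<1$ such that, if all degrees are at least $3$, then whp both walks satisfy
\begin{equation}\label{gap}
\|P^mf-U(f)\|_{L^2(U)}\le2\lambda^m\|f\|_{L^2(U)}\qquad\text{for all $m\ge0$ and all $f$.}
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{appA}. We call $\xi$ an \emph{expander} if \eqref{gap} holds. In that case
\begin{equation}\label{point}
P^m(y,z)\le2\lambda^m+1/N,\qquad \Ds_{y,\xi}(m)\le\sqrt N\lambda^m\qquad(y,z\in H).
\end{equation}

\section{Proof of the link for the non-backtracking walk}\label{sec:nb}

Sections~\ref{ss:cond} and \ref{ss:coup} apply to both walks.

\subsection{Regularity conditions}\label{ss:cond}

The \emph{history} at time $s$ is $(X_0,Z_1,X_1,\dots,Z_s,X_s)$. Step $u$ \emph{uses} the half-edges $X_{u-1}$ and $Z_u$. Let $W_s$ be the set of $h$ such that $h$ or $\xi(h)$ is used by one of the first $s$ steps. Thus $|W_s|\le4s$, and we put $W_s=\emptyset$ for $s\le0$.

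\begin{definition}[Fresh and recent steps]
Let $h=X_{s-1}$. Step $s$ is \emph{fresh} if $h\notin W_{s-1}$, and its \emph{expected partner} is then $\bar h=\xi(h)$. It is \emph{$w$-recent} if some step $u\in[s-w,s-1]$ used a pair $\{h,\bar h\}$, and no step strictly between $u$ and $s$ used $h$ or $\bar h$. Its expected partner is then this $\bar h$.
\end{definition}

Let $\sQ_s$ be the law of $Z_s$ under $\PP_{x,\xi}$, given the history at time $s-1$. For \emph{rates} $p_s,q_s\in[0,1]$, define the reference law
\[
\sR_s=\begin{cases}(1-p_s)\delta_{\bar h}+p_sU&\text{if step $s$ is fresh},\\ (1-q_s)\delta_{\bar h}+q_sU&\text{if step $s$ is $w$-recent}.\end{cases}
\]
Put $\vep_s=\|\sQ_s-\sR_s\|_\TV$ in these two cases and $\vep_s=0$ otherwise, and let
\[
\cE_{x,\xi}(t,w)=\EE_{x,\xi}\Big[\min\Big\{1,\sum_{s\le t}\vep_s\Big\}\Big].
\]

\begin{condition}[Regularity of the graph dynamics]
The rates below do not depend on $(x,\xi)$.
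\begin{itemize}
\item[(G1)] $\cE_{x,\xi}(t,0)=\oP$ for some rates $p_s$, which may depend on the set of irregular steps before $s$.
\item[(G2)] There are a constant $A$, integers $\theta=\theta_n\to\infty$ with $\theta\le A\log N$, and deterministic rates $p_s,q_s\le A/\theta$, such that $\cE_{x,\xi}(\theta,2\lceil\sqrt\theta\,\rceil)=\oP$. We say that (G2) holds \emph{uniformly} if the maximum of this quantity over $x$ is $\oP$.
\item[(G3)] There is $p=p_n\to0$ such that $\sQ_s(g)\le p/N$ for every fresh step $s\le t$ and every $g\ne\xi(X_{s-1})$.
\end{itemize}
\end{condition}

Under (G2) we write $\ell=\lceil\theta^{1/2}\rceil$ and $L=\lceil\theta^{1/4}\rceil$. Every fixed power of $\theta$ is then $o(\lambda^{-L})$ and $N^{o(1)}$.

\subsection{Modified random walk and coupling}\label{ss:coup}

An \emph{auxiliary walk} is a process $(\tilde Z_s,\tilde X_s)$ with $\tilde X_0=x$, in which $\tilde Z_s$ has some conditional law $\tilde\sQ_s$ given the past and $\tilde X_s$ is drawn from $K(\tilde Z_s,\cdot)$. The terms defined above apply to its history as well.

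\begin{lemma}[Coupling]\label{lem:coup}
Let $\zeta$ be a random time such that $\{\zeta\le s\}$ is determined by the past of the auxiliary walk before step $s$. Suppose that all its steps before $\zeta$ are fresh or $w$-recent. Then the two histories can be coupled to agree up to time $t$, except with probability at most
\[
2\sqrt{\cE_{x,\xi}(t,w)}+\tilde\PP(\zeta\le t)+\tilde\EE\sum_{s\le t,\,s<\zeta}\|\tilde\sQ_s-\sR_s\|_\TV .
\]
\end{lemma}

\begin{proof}
While the histories agree, couple $Z_s$ and $\tilde Z_s$ optimally and use the same draw from $K$. Before $\zeta$, step $s$ fails with conditional probability at most $\vep_s+\|\tilde\sQ_s-\sR_s\|_\TV$. Give up at time $\zeta$, and also just before a step that would make the running sum of the $\vep_s$ exceed $\eta=\cE_{x,\xi}(t,w)^{1/2}$. By Markov's inequality the latter happens with probability at most $\eta$. Until then, the $\vep_s$ contribute at most $\eta$.
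\end{proof}

The \emph{modified walk} of \cite{Tri,Link} is the auxiliary walk that \emph{jumps} in step $s$ with probability $p_s$, evaluated at its set of earlier jump times. At a jump $\tilde Z_s$ is uniform, and otherwise $\tilde Z_s=\xi(\tilde X_{s-1})$. Given the jump times, its position after a jump is uniform. Hence
\begin{equation}\label{mod}
\tilde\PP(\tilde X_t\in\cdot)=a\,P^t(x,\cdot)+(1-a)U,
\end{equation}
where $a$ is the probability of no jump up to time $t$. The distance of this law to $U$ is $a\,\Ds_{x,\xi}(t)$.

\subsection{Failures in the coupling}

Let $r_m(y)$ be the probability that one of the first $m$ steps of the static non-backtracking walk from $y$ is not fresh.

\begin{lemma}[Repeated edges]\label{lem:rep}
Consider non-backtracking walks, with all degrees at least $2$.
\begin{enumerate}
\item[\rm(i)] Averaged over $\mu$, the probability that the modified walk makes a non-fresh step or a regular jump by time $t$ is at most $10t^2/N$. In particular, $\EE_\mu r_m\le10m^2/N$.
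\item[\rm(ii)] Suppose that an auxiliary walk satisfies $\tilde\sQ_s(g)\le1/N$ for all $s$ and all $g\ne\xi(\tilde X_{s-1})$. Then the probability that some non-fresh step $s\le t$ is preceded by an irregular step is at most $t\,U(r_t)+4t^3/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $10t^2<N$. Reveal $\xi$ only on $W_s$, and suppose that step $s$ is fresh. If it is not a jump, then $\tilde Z_s$ is uniform outside $W'=W_{s-1}\cup\{\tilde X_{s-1}\}$. So its law is at most $2/N$ pointwise, and the same holds for $\tilde X_s$ because $K$ is doubly stochastic. As $\tilde X_s\ne\tilde Z_s$, step $s+1$ is fresh unless $\tilde X_s\in W'$, which has probability at most $8s/N$.

If step $s$ is a jump, then $\tilde Z_s$ and $\tilde X_s$ are uniform. They avoid $W'\cup\{\xi(\tilde X_{s-1})\}$ except with probability $8s/N$. In that case $\xi(\tilde Z_s)=\tilde X_s$ has probability at most $2/N$. Summing $10s/N$ over $s\le t$ gives the claim.

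(ii) Let $u$ be the last irregular step before $s$. Given the past before step $u$, the law of the path from that step up to $\tilde X_{s-1}$ is dominated by that of a static walk started from the uniform half-edge $\xi(\tilde Z_u)$. This walk must either make a non-fresh step of its own, or visit the set $W_{u-1}\cup\{\tilde X_{u-1},\xi(\tilde X_{u-1})\}$, which has size at most $4t$. By stationarity this has probability at most $U(r_t)+4t^2/N$. Sum over $u$.
\end{proof}

\subsection{Link between dynamic and static}

\begin{proof}[Proof of Theorem~\ref{thm:nb}(a)]
Apply Lemma~\ref{lem:coup} to the modified walk with $w=0$. Let $\zeta$ be the first step that is not fresh or is preceded by a regular jump. Before $\zeta$ we have $\tilde\sQ_s=\sR_s$. By (G1) and Lemma~\ref{lem:rep}(i), the coupling fails with probability $\oP$. A regular jump occurs with probability at most $t/N$, so $\PP_{x,\xi}(\tau>t)=a+\oP$. Now use \eqref{mod}.
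\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nb}(b)]
By Lemmas~\ref{lem:gap} and \ref{lem:rep}(i) and Markov's inequality, whp $\xi$ is an expander with
\[
\sum_{y}r_{L+1}(y)\le\theta^{3/4},\qquad U(r_\theta)\le N^{-1/2}.
\]
Fix such a $\xi$ and any $x$. Apply Lemma~\ref{lem:coup} to the modified walk with $w=2\ell$. Let $\zeta$ be the first non-fresh step that is preceded by an irregular step, or whose edge was last crossed more than $L$ steps earlier. By Lemma~\ref{lem:rep}(ii) and \eqref{point},
\[
\tilde\PP(\zeta\le\theta)\le\theta N^{-1/2}+4\theta^3/N+2\theta\sum_{L<i\le\theta}(2\lambda^i+1/N)=o(1).
\]
Every non-fresh step before $\zeta$ is recent with expected partner $\xi(\tilde X_{s-1})$, and it satisfies $\|\tilde\sQ_s-\sR_s\|_\TV\le A/\theta$. Assign each such step to the previous crossing of its edge. This shows that their expected number is at most
\[
\sum_y r_{L+1}(y)\sum_{u<\theta}P^u(x,y)\le\Big(\frac2{1-\lambda}+\frac\theta N\Big)\theta^{3/4}=o(\theta).
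\]
So the coupling fails with probability $\oP$, uniformly in $x$. We conclude as in (a), and note that $\PP_{x,\xi}(\tau>t)=\prod_{s\le t}(1-p_s)+\oP$ uniformly in $x$ and $t\le\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nb}(c)]
Let the auxiliary walk follow the laws $\sQ_s$ before its first non-fresh step, and be static from then on. It differs from $X$ by time $t$ with probability at most $r_t(x)+tU(r_t)+4t^3/N=\oP$. So we may work with this walk, on an expander. Write its law at time $s$ as $\nu_s+\rho_s$, where $\nu_s$ is the part on which all steps so far were regular. By (G3),
\[
-p\,\rho_{s-1}P\le\rho_s-\rho_{s-1}P\le p\,U,\qquad
(1-p)\nu_{s-1}P\le\nu_s\le\nu_{s-1}P .
\]
Let $e_s$ be the $L^2(U)$-norm of the density of $\rho_s-\rho_s(H)U$. The first relation and the adjoint of \eqref{gap} give $e_s\le\sum_{u\le s}2\lambda^{s-u}p\,(2+e_{u-1})$. By induction, $e_s\le6p/(1-\lambda)\le1$ for large $n$. Therefore
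\[
\Dd_{x,\xi}(t)=\|\nu_t-\nu_t(H)U\|_\TV+\oP,\qquad \nu_t(H)=\PP_{x,\xi}(\tau>t)+\oP .
\]
If $\Ds_{x,\xi}(t)=1-\oP$, then $\nu_t\le P^t(x,\cdot)$ is carried, up to $\oP$, by a set of $U$-measure $\oP$. So the norm equals $\nu_t(H)+\oP$.

In the other case we may decrease $k=k_n$ so that $kp\to0$. Then $\nu_{t-k}$ is within $\oP$ of a measure bounded by $U$. By \eqref{gap}, $\nu_{t-k}P^k$ is within $\oP$ of a multiple of $U$. It is also within $kp$ of $\nu_t$. So both sides of \eqref{link} are $\oP$.
\end{proof}

\section{Proof of the link for the simple walk}\label{sec:srw}

Throughout this section the walk is simple, all degrees are at least $3$, and (G2) holds. Put $p=A/\theta$. We fix an integer $k$, which will tend to infinity after $n$. The constants $C,c>0$ depend only on $A$. Terms written as $o(1)$ or $O(\cdot)$ may depend on $k$. They are uniform in the starting point and in $\xi\in\mathcal G_n$, with $\mathcal G_n$ defined below.

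\subsection{Local structure}

Let $D_n=d(h)$ with $h$ uniform, so that $\EE[1/D_n]=n/N$. It suffices to prove Theorem~\ref{thm:srw} along subsequences on which $D_n$ converges in law to some $D$ with values in $\{3,4,\dots,\infty\}$. Put $\beta=\EE[1/D]=\lim n/N$. Choose $\Delta_n\to\infty$ so slowly that $\Delta_n=N^{o(1)}$ and $\PP(D_n>\Delta_n)\to\PP(D=\infty)$. Vertices of degree above $\Delta_n$ are called \emph{hubs}.

The \emph{$R$-neighbourhood} of $h$ is obtained by exploring to depth $R$ from both ends of the edge $\{h,\xi(h)\}$, without going on from hubs. Each arrival at a hub is recorded as a separate leaf of degree $\infty$. If the result is a tree, then the edge splits it into the \emph{near side}, which contains $v(h)$, and the \emph{far side}. Let $\TT$ consist of a near and a far Galton--Watson tree whose roots are joined by an edge. Its degrees are independent copies of $D$, and vertices of degree $\infty$ are absorbing leaves.

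Exploring from two independent uniform half-edges reveals $N^{o(1)}$ edges. So whp no vertex other than a hub is met twice, and the two neighbourhoods are asymptotically those of two independent copies of $\TT$. By the second moment method and a diagonal argument, there are sets $\mathcal G_n$ of expanders, with probability tending to one, on which the following holds. For each $R$, the empirical law of the $R$-neighbourhoods converges in total variation to that of $\TT$.

A static walk that has just arrived at a hub has law at most $1/\Delta_n$ pointwise at all later times. With \eqref{point}, the probability that it visits any four given half-edges within $2\ell$ steps is therefore at most
\begin{equation}\label{hub}
4\sum_{i\le2\ell}\min\{1/\Delta_n,\ 2\lambda^i+1/N\}=o(1).
\end{equation}

Given $\TT$, let $\gamma$ be the probability that the walk from the near root never crosses the root edge. Let $\kappa$ be the probability that the walk from the far root eventually stays on the far side.

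\begin{lemma}[Escape probabilities]\label{lem:tree}
$\EE[\gamma\kappa]=1-2\beta$ and $\EE[(1-\gamma)\kappa]=\beta$.
\end{lemma}

\begin{proof}
Let $\gamma'$ be the analogue of $\gamma$ for the far side. The two are i.i.d.\ and at least $\frac12$, and $\kappa=\gamma'/(\gamma+\gamma'-\gamma\gamma')$. By symmetry,
\[
2\,\EE[\kappa]=\EE\frac{\gamma+\gamma'}{\gamma+\gamma'-\gamma\gamma'}=1+\EE[\gamma\kappa].
\]
Next, $(1-\gamma)\kappa$ is the probability that the walk from the near root ends up on the far side. Given that this root has degree $d<\infty$, its $d$ branches are i.i.d. Hence $\EE[(1-\gamma)\kappa]=\EE[1/D]=\beta$. The two identities give the claim.
\end{proof}

Let $\gamma_k$ be the probability that the walk from the near root does not cross the root edge within $k$ steps. Let $\kappa_k$ be the probability that the walk from the far root is on the far side after $k$ steps, averaged over the far side. Both depend only on the first $k$ levels of the near side. By bounded convergence,
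\begin{equation}\label{treek}
\lim_{k\to\infty}\EE[\gamma_k\kappa_k]=1-2\beta,\qquad\lim_{k\to\infty}\EE[(1-\gamma_k)\kappa_k]=\beta .
\end{equation}
Call $h\in H$ \emph{good} if its $2k$-neighbourhood is a tree. For good $h$, define $\gamma_k(h)$ and $\kappa_k(h)$ from its near side. For other $h$, set both to zero.

\begin{lemma}[A single switch]\label{lem:switch}
Let $h$ be good and let $g$ be uniform on $H\setminus\{h,\xi(h)\}$. Call $h,g,\xi(h),\xi(g)$ the \emph{marks}. Let a walk from $h$ make $k+1$ steps in $\xi^{h,g}$, followed by $\ell$ steps in $\xi$.
\begin{enumerate}
\item[\rm(i)] With probability $1-o(1)$, none of the first $k+1$ steps leaves from $\xi(h)$ or $\xi(g)$. Moreover, their crossings of $\{h,g\}$ alternate in direction, and those from $g$ to $h$ occur at even steps.
\item[\rm(ii)] The number of these crossings is odd with probability $\kappa_k(h)+o(1)$.
\item[\rm(iii)] One of the last $\ell$ steps leaves from a mark with probability at most $C\e^{-ck}+o(1)$.
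\end{enumerate}
\end{lemma}

\begin{proof}
A $2k$-neighbourhood has $N^{o(1)}$ vertices, and a vertex that is not a hub lies in $N^{o(1)}$ such neighbourhoods. So with probability $1-o(1)$, $g$ is good and the neighbourhoods of $g$ and $h$ have only hubs in common. In that case, until it reaches a hub, the walk in $\xi^{h,g}$ moves on the tree formed by joining the near sides of $h$ and $g$. After reaching a hub it meets no mark, except with probability \eqref{hub}. This gives (i). It also gives (ii), because the near side of $g$ has asymptotically the law of a side of $\TT$.

On the tree, the distance to the edge $\{h,g\}$ increases with probability at least $\frac23$ in each step after the first. By Hoeffding's inequality, except with probability $\e^{-k/72}$, after $k+1$ steps the walk has reached a hub or is at distance at least $k/6$. From that distance, a mark can be reached in fewer than $k/6$ steps only through a hub. By \eqref{point}, it is reached later with probability at most $4\sum_{k/6\le i\le\ell}(2\lambda^i+1/N)$. This proves (iii).
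\end{proof}

\subsection{Block random walk}

Block $j$ consists of the steps $s=j\ell+u$ with $1\le u\le\ell$. Put $J=\lfloor\theta/\ell\rfloor$. The \emph{block walk} is the following auxiliary walk. Step $s=j\ell+u$ is \emph{open} if $j<J$, $L<u\le\ell-2L$, and no switch has yet occurred in block $j$. At an open step, a switch occurs with probability
\[
\omega_u=p_s\chi_u+q_s(1-\chi_u),
\]
where $\chi_u$ indicates that the edge of $h=\tilde X_{s-1}$ was not crossed in the preceding $k$ steps. At a switch we draw $g$ as in Lemma~\ref{lem:switch}, and steps $s,\dots,s+k$ are made in $\xi^{h,g}$. All other steps are made in $\xi$. In particular, for large $n$ every block ends with $L$ static steps.

The positions $\tilde X_{j\ell}$ form a Markov chain, whose kernels we denote by $T_j$. We compare them with
\[
S_j(y,\cdot)=(1-\delta_j)P^\ell(y,\cdot)+\delta_jU,\qquad
\delta_j=\sum_{s\text{ in block }j}\big[(1-2\beta)p_s+\beta q_s\big]\le p\ell .
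\]

\begin{lemma}[One block]\label{lem:block}
There are numbers $\eta_k\to0$ and functions $F\colon H\to[0,k+3]$ with the following properties. The value $F(y)$ depends only on $k$, $n$ and the ball around $y$ of a radius $R=R(k)$. It is at least $1$ if $y$ is not good. Moreover, $U(F)\le\eta_k+o(1)$, and
\[
\|T_j(y,\cdot)-S_j(y,\cdot)\|_\TV\le Cp\ell\,\big[\bar F(y)+o(1)\big],\qquad
\bar F=\frac1\ell\sum_{u<\ell}P^uF .
\]
\end{lemma}

\begin{proof}
Let $(Y_u)$ be the static walk from $y$, with filtration $(\mathcal F_u)$. Define $\chi_u$ and $\omega_u$ along this walk.

\medskip\noindent\emph{1. Choice of $F$.}
Put $\phi(y)=\EE_y[\chi_{k+1}\kappa_k(Y_k)]$ and $\phi'(y)=\EE_y[(1-\chi_{k+1})\kappa_k(Y_k)]$. Under $U$ and given $Y_k=h$, the arrival half-edges of steps $k,k-1,\dots,1$ form a static walk started from $K(h,\cdot)$. Together with \eqref{hub} and the definition of $\mathcal G_n$, this gives
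\[
U(\phi)=\EE[\gamma_k\kappa_k]+o(1),\qquad U(\phi')=\EE[(1-\gamma_k)\kappa_k]+o(1).
\]
Let $b(y)=[d(y)d(\xi(y))]^{-k}$. Then $U(b)\to b_\infty=\EE[D^{-k}]^2$. If $\beta>0$, then $b_\infty>0$. In that case \eqref{gap} provides a $k'$, independent of $n$, such that $\mathcal B=\{P^{k'}b<b_\infty/2\}$ satisfies $U(\mathcal B)\le k^{-2}$ for large $n$. If $\beta=0$, put $\mathcal B=\emptyset$. Define
\[
F=\one_{\{\text{not good}\}}+|P^k\phi-(1-2\beta)|+|P^k\phi'-\beta|+k\one_{\mathcal B}.
\]
The bound on $U(F)$ follows from \eqref{gap} and \eqref{treek}.

\medskip\noindent\emph{2. Expansion in the switch.}
Fix $f\colon H\to[0,1]$, and put $\psi_u=P^{\ell-u}f$ and $M_u=\psi_u(Y_u)$. Then $M$ is a martingale with values in $[0,1]$. By orthogonality of its increments,
\begin{equation}\label{qv}
\sum_u\EE(M_{u+m}-M_u)^2\le m,\qquad\sum_u\EE|M_{u+m}-M_u|\le\sqrt{m\ell}.
\end{equation}
Let $\Gamma(h,\cdot)$ be the law of the position after the first $k+1$ steps in Lemma~\ref{lem:switch}. Decomposing according to the time of the switch, we get
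\begin{equation}\label{expand}
T_jf(y)-P^\ell f(y)=\sum_{L<u\le\ell-2L}\EE\big[\omega_u\big(\Gamma\psi_{u+k}(Y_{u-1})-M_{u-1}\big)\big]+O\big((p\ell)^2\big).
\end{equation}
For good $h$, let $\Gamma^+$ and $\Gamma^-$ be the parts of $\Gamma$ on which Lemma~\ref{lem:switch}(i) holds and the number of crossings is odd and even, respectively. Their masses are $\kappa_k(h)+o(1)$ and $1-\kappa_k(h)+o(1)$. After the last crossing the walk is static. Summing over the time of that crossing, and averaging over $g$ in the first case, we find
\begin{equation}\label{dom}
\Gamma^+(h,z)\le\frac{k+1}{N-2},\qquad\Gamma^-(h,z)\le\sum_{1\le i\le(k+1)/2}KP^{k+1-2i}(h,z).
\end{equation}

\noindent\emph{3. An odd number of crossings leads to equilibrium.}
Since $\ell-u-k\ge L$, \eqref{gap} and \eqref{dom} give
\begin{equation}\label{far}
\Gamma^+\psi_{u+k}(h)=\kappa_k(h)\,U(f)+o(1).
\end{equation}

\noindent\emph{4. An even number of crossings has no effect.}
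We claim that
\begin{equation}\label{near}
\sum_u\EE\Big[\one_{\{Y_{u-1}\text{ good}\}}\big|\Gamma^-\psi_{u+k}(Y_{u-1})-\big(1-\kappa_k(Y_{u-1})\big)M_{u-1}\big|\Big]\le\ell\,\big[\bar F(y)+o(1)\big].
\end{equation}
If $\beta=0$, then $\kappa_k=1$ on good half-edges and the claim is clear. Suppose that $\beta>0$, and put $G^i_u=\psi_{u+2i}(Y_u)-\psi_u(Y_u)$. This is a martingale in $u$, with values in $[-1,1]$.

Resampling $Y_{u-1}$ from $K(Y_{u-1},\cdot)$ and continuing statically does not change the law of the walk after time $u-2$. We insert $M_{u-2}$ by the triangle inequality and use \eqref{dom}. Up to $o(1)$, the $u$-th term of \eqref{near} is then at most
\[
\sum_{1\le i\le(k+1)/2}\Big(\EE|G^i_{u+k-2i}|+\EE|M_{u+k-2i}-M_{u-2}|+\EE|M_{u-1}-M_{u-2}|\Big).
\]
By \eqref{qv}, the last two terms contribute $O(\sqrt\ell)$ in total. For the first, note that $P^{2i}(z,z)\ge b(z)$, by crossing one edge back and forth. On the event $Y_{u+2i}=Y_u$ we have $M_{u+2i}-M_u=G_u^i$. So \eqref{qv} gives $\sum_u\EE[b(Y_u)(G^i_u)^2]\le2i$. Consequently, summing over $u\le\ell-2i-k'$,
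\begin{align*}
\sum_u\EE\big[P^{k'}b(Y_u)(G^i_u)^2\big]
&=\sum_u\EE\big[b(Y_{u+k'})(G^i_u)^2\big]\\
&\le2\sum_u\EE\big[b(Y_{u+k'})(G^i_{u+k'})^2\big]+2\sum_u\EE(G^i_{u+k'}-G^i_u)^2\le4i+2k'.
\end{align*}
By the definition of $\mathcal B$ and Cauchy--Schwarz, $\sum_u\EE|G_u^i|\le O(\sqrt\ell)+\sum_{u<\ell}P^u(y,\mathcal B)$. Summing over $i$ proves \eqref{near}.

\medskip\noindent\emph{5. A law of large numbers.}
Put $\Lambda=\sum_{L<u\le\ell-2L}\omega_u\kappa_k(Y_{u-1})$. Insert \eqref{far} and \eqref{near} into \eqref{expand}, and use that $M_{u-1}=\EE[f(Y_\ell)\mid\mathcal F_{u-1}]$. Up to an error $Cp\ell[\bar F(y)+o(1)]$, we obtain
\[
T_jf(y)-P^\ell f(y)=\EE\big[\Lambda\,\big(U(f)-f(Y_\ell)\big)\big].
\]
The same expression with $\delta_j$ in place of $\Lambda$ equals $S_jf(y)-P^\ell f(y)$. So it remains to bound $\EE|\Lambda-\delta_j|$. With $s=j\ell+u$ and $u'=u-2k-1$,
\[
\EE[\omega_u\kappa_k(Y_{u-1})\mid\mathcal F_{u'}]=p_sP^k\phi(Y_{u'})+q_sP^k\phi'(Y_{u'}).
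\]
The right side is within $pF(Y_{u'})$ of $(1-2\beta)p_s+\beta q_s$. The differences between the summands of $\Lambda$ and these conditional means are bounded by $p$, and are uncorrelated at lags of at least $2k$. Hence $\EE|\Lambda-\delta_j|\le p\,[\ell\bar F(y)+O(\sqrt\ell)+3L]$. All bounds are uniform in $f$, so the lemma follows.
\end{proof}

Let $\pi_j$ be the law of $\tilde X_{j\ell}$, and put
\[
\bar\pi_j=\delta_xS_0\cdots S_{j-1}=a_jP^{j\ell}(x,\cdot)+(1-a_j)U,\qquad a_j=\prod_{i<j}(1-\delta_i).
\]
Define
\[
\Theta(x)=\e^{-ck}+\eta_k+\frac1\theta\sum_{s<\theta}P^sF(x),
\]
with $c$ as in Lemma~\ref{lem:switch}. Then $p\ell\sum_{j<J}\bar\pi_j(\bar F)\le A\,\Theta(x)+o(1)$. Telescoping and Lemma~\ref{lem:block} give
\begin{equation}\label{tele}
\max_{j\le J}\|\pi_j-\bar\pi_j\|_\TV\le\sum_{j<J}\|\bar\pi_j(T_j-S_j)\|_\TV\le C\,\Theta(x)+o(1).
\end{equation}

\subsection{Failures in the coupling}

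\begin{lemma}[Coupling estimate]\label{lem:fail}
The walk $X$ and the block walk can be coupled to agree up to time $\theta$, except with probability at most $2\sqrt{\cE_{x,\xi}(\theta,2\ell)}+C\,\Theta(x)+o(1)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:coup} with $w=2\ell$. Let $\zeta$ be the first step of the block walk that is of one of the following types, where $j$ is the block containing the step.
\begin{enumerate}
\item[I.] It leaves from a half-edge in $W_{j\ell-L}$.
\item[II.] A switch has occurred in block $j$, and the step leaves from $\xi(h)$ or $\xi(g)$ during the $k+1$ steps of that switch, or from one of its marks afterwards.
\end{enumerate}
Consider a non-fresh step before $\zeta$. All marks of earlier blocks lie in $W_{j\ell-L}$. So if the step leaves from a mark, then it leaves from $h$ or $g$ during the current switch, and it is recent with the other one as expected partner. If it leaves from a half-edge $z$ that is not a mark, then $z$ and $\xi(z)$ have only been used together, and only after step $j\ell-L$. The step is then recent with expected partner $\xi(z)$. Thus before $\zeta$ the block walk moves to the expected partner, except when it starts a switch.

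\medskip\noindent\emph{Type I.}
Let $j\ge1$, and condition on the history at time $j\ell-L$. By \eqref{point}, the law of $\tilde X_{j\ell}$ is at most $\epsilon_*=2\lambda^L+1/N$ pointwise, and so is that of its static continuation. If a switch occurs in block $j$, then decompose according to its time, and according to the time and the arrival mark of the last irregular step. Since $K$ and $P$ are doubly stochastic, for $0\le i\le\ell$ and $z\in H$ we get
\[
\tilde\PP(\tilde X_{j\ell+i}=z\mid\text{history})\le\epsilon_*+p\ell\,(k+1)\Big(2\epsilon_*+\frac2{N-2}\Big)=O(\epsilon_*).
\]
Here $2\epsilon_*$ accounts for the marks $h,\xi(h)$, and $2/(N-2)$ for $g,\xi(g)$. So type I has probability $O(\theta^2\epsilon_*)=o(1)$.

\medskip\noindent\emph{Type II.}
Let $I=\ell^{-1}\sum_{u<\ell}P^u\one_{\{\text{not good}\}}$, so that $I\le\min\{1,\bar F\}$. By Lemma~\ref{lem:switch} and \eqref{tele}, type II has probability at most
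\[
p\ell\sum_{j<J}\big[\pi_j(I)+C\e^{-ck}+o(1)\big]\le C\,\Theta(x)+o(1).
\]

\noindent\emph{Mismatch of rates.}
Before $\zeta$ we always have $\|\tilde\sQ_s-\sR_s\|_\TV\le p+2/N$. The expected number of steps that are not open is at most $J(3L+p\ell^2)+\ell=o(\theta)$. At an open step the distance is at most $2/N$, unless the step is recent and $\chi_u=1$. In that case its edge was last crossed between $k+1$ and $2\ell$ steps earlier, and all steps since then were static. By \eqref{point}, this has probability at most $2\sum_{k<i\le2\ell}(2\lambda^i+1/N)$. So the sum in Lemma~\ref{lem:coup} is at most $C\lambda^k+o(1)$. Taking $c$ small enough that $\lambda\le\e^{-c}$ completes the proof.
\end{proof}

\subsection{Link between dynamic and static}

\begin{proof}[Proof of Theorem~\ref{thm:srw}]
Let $t\le\theta$ and $j=\lfloor t/\ell\rfloor$. The law of $\tilde X_t$ is within $p\ell=o(1)$ of $\pi_jP^{t-j\ell}$, and $a_j=a(t)+o(1)$. By \eqref{tele} and Lemma~\ref{lem:fail}, for $\xi\in\mathcal G_n$ the left side of \eqref{srw} is at most
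\[
2\sqrt{\cE_{x,\xi}(\theta,2\ell)}+C\,\Theta(x)+o(1).
\]
Since $U$ is stationary, $U(\Theta)\le\e^{-ck}+2\eta_k+o(1)$. Letting $n\to\infty$ and then $k\to\infty$ proves \eqref{srw}. If $\log(\dmax\log N)=o(\theta)$, then Lemma~\ref{lem:worst} in Appendix~\ref{appB} gives $\max_x\Theta(x)\le\e^{-ck}+5\eta_k+\oP$. This proves the uniform statement.
\end{proof}

\section{Examples of admissible dynamics}\label{sec:ex}

\subsection{Local-to-global rewiring}

An edge is broken only by a step that uses one of its ends. So at a fresh or recent step, $C_{s-1}(X_{s-1})$ is the expected partner. With $p_s=q_s=\alpha$ we get $\vep_s\le2/N$, and hence for both walks
\begin{equation}\label{Eloc}
\cE_{x,\xi}(t,w)\le2t/N\qquad\text{for all $x,\xi,t,w$.}
\end{equation}

\subsection{Global-to-global rewiring}

\begin{proposition}[Regularity of global-to-global rewiring]\label{prop:glob}
Let $p_s=1-(1-\alpha)^s$ and $q_s=0$. There is an absolute constant $C$ such that, for both walks and all $x,\xi,t,w$,
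\[
\cE_{x,\xi}(t,w)\le C\,t/\sqrt N+\alpha wt .
\]
\end{proposition}

\begin{proof}
We may assume that $t\le\sqrt N/10$. At a recent step, $\vep_s$ is the conditional probability of missing the expected partner. A miss requires that the edge crossed at some step $u$ be selected at one of the times $u+1,\dots,u+w$. Each $u$ accounts for at most one recent step, so these steps contribute at most $\alpha wt$.

Now let step $s$ be fresh, with $h=X_{s-1}$ and $W=W_{s-1}$. Conditioning on the history conditions the graph process only on the values $C_u(X_{u-1})=Z_u$ for $u<s$. So its conditional law is invariant under conjugation by the permutations of $H$ that commute with $\xi$ and fix $W$ pointwise. This group is transitive on $H\setminus W$, and the stabiliser of $h$ is transitive on $H\setminus(W\cup\{h,\xi(h)\})$. Three facts follow:
\begin{itemize}
\item $\sQ_s$ is constant on the latter set;
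\item $\sQ_s(W)\le|W|/(N-|W|)$;
\item $\sQ_s(\xi(h))$ is the conditional mean of the fraction of $z\in H\setminus W$ with $C_s(z)=\xi(z)$.
\end{itemize}
Let $\varphi_s$ be the same fraction taken over all of $H$. Then $\EE\vep_s\le\EE|\varphi_s-(1-\alpha)^s|+Cs/N$.

The number of initial edges not selected by time $s$ is binomial with parameters $N/2$ and $(1-\alpha)^s$. Any other contribution to $\varphi_s$ comes from a half-edge $z$ that is selected and paired with $\xi(z)$ at some time $u\le s$. For given $z$ and $u$ this has probability at most $3/N$. To see this, distinguish whether $z$ and $\xi(z)$ were paired at time $u-1$, and use that $\EE[1/(1+B)]\le1/((m+1)\alpha)$ for $B\sim\mathrm{Bin}(m,\alpha)$. Hence $\EE\vep_s\le N^{-1/2}+Cs/N$, and we sum over $s\le t$.
\end{proof}

By \eqref{Eloc} and Proposition~\ref{prop:glob}, both mechanisms satisfy (G1) for every $\alpha$ and every $t=o(\sqrt N)$.

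\subsection{Large times}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Fix $A\ge1$ and let $\theta=\lceil A\theta_0\rceil$. For both mechanisms the rates up to time $\theta$ are $O(1/\theta)$. For global-to-global rewiring we also have $\alpha\theta^{3/2}\to0$. So (G2) holds uniformly, by \eqref{Eloc} and Proposition~\ref{prop:glob}.

The factor $\prod_{s\le t}(1-p_s)$ for the non-backtracking walk, and the factor $a(t)$ for the simple walk, equal $a_0(t)+o(1)$ uniformly in $t\le\theta$. Theorems~\ref{thm:nb}(b) and \ref{thm:srw} therefore give all the claims for $t\le\theta$.

Let $\vep>0$. By \eqref{point} and $\sv\ge\frac13$, we can choose $A$ so that $a_0(\theta)\Ds_{x,\xi}(\theta)\le\vep$ for all $x$ and all expanders. The functions $a_0(t)$, $\PP_{x,\xi}(\tau>t)$ and $\Ds_{x,\xi}(t)$ are non-increasing. So it remains to bound $\Dd$ after time $\theta$. By the Markov property and convexity,
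\begin{equation}\label{restart}
\Dd_{x,\xi}(s+\theta)\le\EE_{x,\xi}\big[\Dd_{X_s,C_s}(\theta)\big].
\end{equation}
Since $\mu$ is stationary, the $\mu$-mean of the right side is $\EE_\mu\Dd_{x,\xi}(\theta)\le\vep+o(1)$. This proves (A).

For (B) with global-to-global rewiring, let $f(\xi)$ indicate that $\max_y\Dd_{y,\xi}(\theta)>2\vep$. We have shown that $\EE_\mu f\to0$. The graph process is itself a Markov chain, with a symmetric kernel $Q$, and \eqref{restart} gives
\[
\max_x\sup_{t\ge\theta}\Dd_{x,\xi}(t)\le2\vep+\sup_{s\ge0}Q^sf(\xi).
\]
Starr's maximal inequality \cite{Starr} (see also \cite{BHP}) states that $\|\sup_{s\ge0}Q^{2s}f\|_2\le2\|f\|_2$ for every reversible Markov kernel $Q$ and every $f\ge0$, with norms taken under the stationary law. Applied to $f$ and to $Qf$, it shows that $\sup_sQ^sf=\oP$.
\end{proof}

\subsection{Limits of the link}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
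(i) Since $d^t=o(N)$, we have $\Ds_{x,\xi}(t)\to1$. The right side of \eqref{link} is thus $(1-\alpha)^t+\oP=\e^{-1}+\oP$. By Theorem~\ref{thm:ex}(A), the left side is $\e^{-(1-1/d)}+\oP$.

(ii) Let $t=\lfloor\alpha^{-1/2}\rfloor$. Here $\sv=3/5$, so $a_0(t)\to\e^{-3/10}$. Whp there is an $x$ whose ball of radius $t+1$ is a $3$-regular tree. To find one, explore successively from $\lfloor N^{1/3}\rfloor$ unseen vertices of degree $3$, and abandon an attempt on meeting a vertex that has degree $7$ or was seen before. Each attempt succeeds with conditional probability at least $4^{-2^{t+3}}=N^{-o(1)}$.

From such an $x$, the dynamic walk follows a given static path with at least its static probability times $(1-\alpha)^{\Sigma}$. Here $\Sigma$ is the sum, over the edges of the path, of the time of their last crossing. On the $3$-regular tree, an edge that has just been crossed is never crossed again with probability $\frac12$. So $\EE\Sigma=(\frac14+o(1))t^2$. By Jensen's inequality, the walk stays in the ball with probability at least $\e^{-1/4}-o(1)$. The ball has $U$-measure $o(1)$, so $\Dd_{x,\xi}(t)\ge\e^{-1/4}-o(1)$. Since $\e^{-1/4}>\e^{-3/10}$, the claim follows.
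\end{proof}

\appendix

\section{Expansion for arbitrary degrees}\label{appA}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Let $\mathsf h(u)=-u\log u-(1-u)\log(1-u)$, and note that $n\le N/3$.

\medskip\noindent\emph{Conductance.}
Let $m\le N/2$. Taking $z^3=m/(N-m)\le1$, the number of vertex sets with $m$ half-edges is at most
\[
z^{-m}\prod_v(1+z^{\deg v})\le z^{-m}(1+z^3)^{N/3}=\e^{N\mathsf h(m/N)/3}.
\]
A given set of $m'\geq2$ half-edges, with $m'$ even, is paired within itself with probability
\[
\binom{N/2}{m'/2}\Big/\binom N{m'}\le\binom N{m'}^{-1/2}\le(8m')^{1/4}\,\e^{-N\mathsf h(m'/N)/2}.
\]
For $(1-\vep)m\le m'\le m$ we have $\mathsf h(m'/N)\ge(1-\vep)\mathsf h(m/N)$. Also, $N\mathsf h(m/N)\ge m\log(N/m)\ge m\log2$. So for a small absolute $\vep$, the expected number of vertex sets with $m\le N/2$ half-edges, of which at most $\vep m$ are paired outside the set, is at most
\[
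\sum_{3\le m\le N/2}(8m)^{1/4}\,\e^{m\mathsf h(\vep)}\,\e^{-(1/6-\vep/2)N\mathsf h(m/N)}\le\sum_{3\le m\le N/2}(8m)^{1/4}(m/N)^{m/10}=o(1).
\]
By Cheeger's inequality, the kernel $P_V$ of the simple walk on the vertices has spectral gap at least $\vep^2/2$ whp.

\medskip\noindent\emph{Smallest eigenvalue.}
Fix a partition of the vertices into two classes. Pair the half-edges one by one, always starting from the class with more unpaired half-edges. When $r$ half-edges remain, the new edge joins the two classes with probability at most $\frac12\cdot\frac r{r-1}$. So all but a fraction $\delta$ of the edges join the classes with probability at most $N\e^{\mathsf h(\delta)N/2}2^{-(1-\delta)N/2}$. There are at most $2^{N/3}$ partitions. Hence, for a small absolute $\delta$, whp $\langle\sigma,P_V\sigma\rangle\ge-1+2\delta$ for all $\sigma$ with values $\pm1$. The inner product is taken under the degree-biased law.

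Let $\varphi$ be a unit eigenvector with eigenvalue $-1+\eta$, and let $\sigma$ be its sign, chosen arbitrarily where $\varphi=0$. Then $\langle|\varphi|,P_V|\varphi|\rangle\ge1-\eta$. So $\|\varphi-\sigma\|^2\le2\operatorname{Var}|\varphi|\le4\eta/\vep^2$, and therefore $2\delta\le\eta+4\sqrt\eta/\vep$. Thus $\eta$ is bounded away from zero. In summary, whp $P_V$ has norm at most some absolute $\lambda_0<1$ on centred functions.

\medskip\noindent\emph{Half-edges.}
Let $\Pi$ be the projection that averages over the half-edges of each vertex, and view $\xi$ as a permutation matrix. Then $\Pi\xi\Pi$ acts as $P_V$. For both walks,
\[
K\Pi=\Pi K=\Pi,\qquad\|K(1-\Pi)\|\le\tfrac12.
\]
Let $f$ be centred with $\|f\|=1$, and put $\eta=(1-\lambda_0)/2$. If $\|(1-\Pi)f\|\ge\eta$, then $\|Kf\|^2\le1-\frac34\eta^2$. Otherwise $\|\Pi\xi Kf\|\le\lambda_0+\eta$, so that $\|K\xi Kf\|^2\le\frac14+\frac34(\lambda_0+\eta)^2$. In both cases $P^2=\xi K\xi K$ contracts $f$ by an absolute factor less than one. This gives \eqref{gap}.
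\end{proof}

\section{Worst-case starting points}\label{appB}

\begin{lemma}[Uniform time averages]\label{lem:worst}
Consider the simple walk, with all degrees at least $3$. Suppose that $\theta=O(\log N)$ and $\log(\dmax\log N)=o(\theta)$. Let $F=F_n$ be a uniformly bounded non-negative function of the ball of fixed radius $R$ around a half-edge. Then, for every $\vep>0$, whp
\[
\max_{x\in H}\frac1\theta\sum_{s<\theta}P^sF(x)\le4\,\EE_\mu F+4\vep .
\]
\end{lemma}

\begin{proof}
We may assume that $F\le1$. Fix $x$ and let $m=\lceil(\log N)^2\rceil$. Run $m$ static walks $Y^1,\dots,Y^m$ of length $\theta$ from $x$, independently given $\xi$. Reveal $\xi$ only in the balls of radius $R+1$ around their positions. Let $V_i$ be the set of vertices seen by the first $i$ walks, with $V_0=\{v(x)\}$. Put
\[
B_i=\frac1\theta\sum_{s<\theta}F(Y^i_s)\,\one_{\{\operatorname{dist}(v(Y_s^i),V_{i-1})>R+1\}}.
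\]
The number of half-edges within distance $R+1$ of $V_m$ is at most $m\theta\dmax^{O(1)}$, which is both $\e^{o(\theta)}$ and $N^{o(1)}$. By \eqref{point}, on an expander the indicator vanishes for an expected fraction $o(1)$ of the times. So if $\xi$ is an expander and the bound of the lemma fails at $x$, then $\EE[B_i\mid\xi]\ge4\EE_\mu F+3\vep$ for all $i$. In that case the event
\[
\mathcal A=\Big\{\frac1m\sum_{i\le m}B_i>4\,\EE_\mu F+2\vep\Big\}
\]
has probability at least $\vep$ given $\xi$.

We now average over $\xi$, and condition on all that the first $i-1$ walks have revealed. Except with probability $N^{-1+o(1)}$, the exploration by $Y^i$ can be coupled to that of the graph in which independent Galton--Watson trees, with degrees distributed as $D_n$, are attached to the unpaired half-edges of $V_{i-1}$. The same coupling applies to a walk from a uniform half-edge, for which $\EE_\mu F(Y_s)=\EE_\mu F$ at all times. Comparing the two shows that one excursion into an attached tree contributes at most $\EE_\mu F+o(1)$ to the mean of $B_i$.

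Given the trees, each excursion returns with probability at most $\frac12$. So the walk enters an $a$-th distinct tree with probability at most $2^{1-a}$, and that tree is independent of the walk up to the time of entry. Given the tree, the walk makes a $b$-th excursion into it with probability at most $2^{1-b}$. Summing over $a$ and $b$, the conditional mean of $B_i$ is at most $4\EE_\mu F+o(1)$.

By the Azuma--Hoeffding inequality, $\mathcal A$ has averaged probability at most $\e^{-m\vep^2/2}$. Hence the probability that $\xi$ is an expander and the bound fails at $x$ is at most $\vep^{-1}\e^{-m\vep^2/2}=o(1/N)$. A union bound over $x$ and Lemma~\ref{lem:gap} complete the proof.
\end{proof}

\end{document}
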